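\documentclass[nofootinbib]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Existence of static general relativistic solutions supported by phantom scalar fields with potentials of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Domain walls, particlelike configurations (phantom balls), wormholes, and cosmic strings supported by any number of interacting phantom scalar fields are investigated analytically. The potential may be any polynomial with a strict local minimum, which serves as the asymptotic vacuum. It is proved that an asymptotically flat ball, a mirror-symmetric asymptotically flat wormhole, and an asymptotically conical string each exist if and only if this vacuum is not an absolute minimum, whatever the value of the gravitational constant. Under a further condition on the potential, domain walls exist below a critical gravitational coupling and do not exist above it; two-sided bounds on that coupling are given. For the two-field potentials previously studied numerically, the theorems yield whole regions of parameters in which solutions exist or are excluded.
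\end{abstract}
\maketitle

\section{Introduction}

Scalar fields with a negative kinetic term, called phantom or ghost fields, are a simple model of dark energy that violates the null energy condition~\cite{Caldwell}. The same violation allows them to keep a wormhole throat open~\cite{Ellis}. This raises the question of which regular static objects a given system of phantom fields can form.

For two interacting fields the question has been studied numerically. Walls, particlelike solutions, and wormholes with a 4th-order potential were found in Ref.~\cite{DF}, and strings were added in Ref.~\cite{DFS}. Dzhunushaliev, Folomeev, Makhmudov, and Urazalina~\cite{DFMU} extended the calculations to 6th- and 8th-order potentials. They fixed the couplings and the central values of the fields and searched for eigenvalues of two parameters $m_1,m_2$. Some searches succeeded and others, such as that for a 4th-order phantom string, did not. They concluded that existence depends on the symmetry, on the type of the fields, and on the potential.

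The analytical results are of several kinds. For one gravitating field there are no-go theorems, and there are exact solutions whose potential is reconstructed from a prescribed metric~\cite{BS,BF}. Sobak~\cite{Sobak} proved by shooting that wormholes exist for a massless phantom field accompanied by a Yang--Mills field. In flat space, existence for general potentials was established by constrained minimization, first for one field~\cite{CGM,BL,BGK} and then for several~\cite{BrL}. We know of no corresponding theorem for self-gravitating phantom fields with a prescribed potential.

Here we prove such theorems for all four types of configurations and for any number of fields. Balls, wormholes, and strings exist exactly when the asymptotic vacuum is false, that is, when the potential takes a lower value somewhere. No assumption is made on the strength of gravity, and the potential may be a polynomial of any degree. Walls behave differently, since they disappear when gravity is strong. The central values of the fields are treated as unknowns, so the results hold on whole regions of parameters.

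The scaling arguments used for balls and strings follow the flat-space theory~\cite{CGM,BL,BGK,BrL}. Starting a minimizing path on the boundary of the classically allowed region, as we do for walls and wormholes, is an idea that goes back to Seifert~\cite{Seifert}. The main new step is the treatment of gravity. One Einstein equation is relaxed to an inequality, which is preserved in weak limits. A metric function then appears as its Lagrange multiplier, and we show that this multiplier cannot vanish. This restores the equation and excludes horizons at the same time.

\section{General equations}
\label{GE}

Let $\Phi=(\phi_1,\dots,\phi_n)$, $n\geq1$, be real phantom fields with the Lagrangian
\begin{equation}
\label{lagr}
L=-\frac{R}{2\kappa}-\left[\frac12\,\partial_\mu\Phi\cdot\partial^\mu\Phi-V(\Phi)\right],\qquad \kappa=8\pi G>0 .
\end{equation}
The asymptotic vacuum is placed at $\Phi=0$. Throughout, $V$ is smooth and satisfies:
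\begin{itemize}
\item[(H1)] $V(0)=0$, and there is $\delta>0$ such that $V(\Phi)>0$ for $0<|\Phi|\leq\delta$;
\item[(H2)] $|V|+|\nabla V|\leq C\exp(\gamma\sqrt\kappa\,|\Phi|)$ for some $\gamma\in(0,\sqrt2)$.
\end{itemize}
The minimum in (H1) may be degenerate. Every polynomial satisfies (H2) for every $\kappa$. We write $f_+=\max(f,0)$, and $C$ denotes constants that may change from line to line. The rest of this section prepares Secs.~\ref{PB}--\ref{CS}. In it and in those sections we set $\kappa=1$ by the rescaling $\sqrt\kappa\,\Phi\to\Phi$, $\kappa V\to V$.

\subsection{Field equations}

The spherically ($k=1$) and cylindrically ($k=0$) symmetric metrics are taken in the form
\begin{eqnarray}
\label{msph}
ds^2&=&A\,dt^2-\frac{dx^2}{A}-r^2d\Omega^2 ,\\
\label{mcyl}
ds^2&=&r^2(dt^2-dz^2)-\frac{dx^2}{A}-\frac{4A}{A'(0)^2}\,d\varphi^2 ,
\end{eqnarray}
where $A$, $r$, and $\Phi$ depend on $x$ only and a prime denotes $d/dx$. In both cases the field equations are (cf.~Refs.~\cite{BS,BF})
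\begin{eqnarray}
\label{eqPhi}
(Ar^2\Phi')'&=&r^2\nabla V ,\\
\label{eqr}
r''&=&\tfrac12\,r|\Phi'|^2 ,\\
\label{eqA}
(r^2A')'&=&2r^2V ,\\
\label{eqh}
h\equiv r'(Ar)'+\tfrac12Ar^2|\Phi'|^2-r^2V&=&k .
\end{eqnarray}
Differentiation shows that $h$ is constant on any interval where Eqs.~\eqref{eqPhi}--\eqref{eqA} hold. On such an interval
\begin{eqnarray}
\label{id1}
(Arr')'&=&h+r^2V ,\\
\label{id2}
\left[r^4(A/r^2)'\right]'=(r^2A'-2Arr')'&=&-2h .
\end{eqnarray}
As $x\to\infty$ we require
\begin{equation}
\label{asym}
\Phi\to0,\qquad \int^\infty r^2|V|\,dx<\infty,\qquad
\begin{cases}A\to1,\quad r-x\to b\in\mathbb R & (k=1),\\ r\to1 & (k=0).\end{cases}
\end{equation}
We put
\[
P=\int_0^\infty r^2V(\Phi)\,dx .
\]

Consider a solution with $k=1$ on $(0,\infty)$ for which $r^2A'\to0$ as $x\to0$. Equation~\eqref{eqA} gives $A=1-2P/x+o(1/x)$. Since $r-x$ is convex and has a limit, $r'=1+o(1/x)$. Thus the metric is asymptotically flat with mass $M=P$ (in units of length), and $Arr'=x+b-2P+o(1)$. Integrating Eq.~\eqref{id1} we obtain
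\begin{equation}
\label{mass}
M=P,\qquad Arr'=b-3P+x+\int_0^xr^2V .
\end{equation}

\subsection{Trial pairs}

A \emph{trial pair} $(r,\Phi)$ consists of a positive convex function $r$ on $(0,\infty)$ and a map $\Phi\in H^1_{\rm loc}(0,\infty)$ such that
\begin{equation}
\label{trial}
r''\geq\tfrac12\,r|\Phi'|^2\ \ \text{as measures},\qquad \Phi(\infty)=0,\qquad\int_1^\infty r^2|V|<\infty .
\end{equation}
Values at $x=0$ are understood as right limits. A pair is \emph{spherical} if $r$ is nondecreasing and $r-x$ has a finite limit $b$. Then $0\leq r'\leq1$ and $x+b\leq r\leq x+r(0)$. A pair is \emph{cylindrical} if $r(0)<\infty$ and $r\to1$. Then $r$ is nonincreasing and $xr'\to0$ at infinity. Integration by parts gives
\begin{equation}
\label{moment}
\frac12\int_0^\infty xr|\Phi'|^2dx\leq\int_{(0,\infty)}x\,r''=
\begin{cases}r(0)-b&\text{(spherical)},\\ r(0)-1&\text{(cylindrical)}.\end{cases}
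\end{equation}
In particular, solutions obeying \eqref{asym} have finite energy (per unit length if $k=0$).

For a cylindrical pair, \eqref{moment} and the Cauchy--Schwarz inequality give $|\Phi(x)|\leq|\Phi(1)|+\sqrt{2r(0)\ln(1/x)}$ for $x\leq1$. Hence
\begin{equation}
\label{cylb}
\exp(\gamma|\Phi|)\leq Cx^{-1/2}\qquad(0<x\leq1),
\end{equation}
where $C$ depends only on $\gamma$ and on bounds for $r(0)$ and $|\Phi(1)|$. The spherical case is covered by the next lemma. Together these bounds show that $P$ is finite for all pairs of both kinds.

\begin{lemma}
\label{compact}
Put $\omega=2-\sqrt2\gamma>0$ and consider spherical pairs with $r(0)+|b|\leq B$.

(a) There are $X$ and $C$, depending only on $B$ and $V$, such that $|\Phi|\leq\delta$ for $x\geq X$ and $r^2\exp(\gamma|\Phi|)\leq Cr^\omega$ for $x\leq X$.

(b) A sequence of such pairs with $P_j$ bounded above has a subsequence along which $b_j$ converges, $r_j\to r$ locally uniformly on $[0,\infty)$, and $\Phi_j\to\Phi$ locally uniformly on the half-line $\{r>0\}$. On this half-line the limit obeys the conditions \eqref{trial}, $r-x$ has a finite limit not less than $\lim b_j$, and $\int r^2V\leq\liminf P_j$.
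\end{lemma}

\begin{proof}
(a) For $x\geq2B$ we have $r\geq x/2$, so \eqref{moment} gives $\int_{2B}^\infty x^2|\Phi'|^2\leq4B$. Therefore $|\Phi(x)|^2\leq4B/x$ for $x\geq2B$, which fixes $X$. Now let $x<X$ and $\eta=r(x)$. Then
\[
\left(\int_x^X|\Phi'|\right)^2\leq\int_x^X\frac{r|\Phi'|^2}{r'+\eta}\;\int_x^X\frac{r'+\eta}{r}
\leq2\ln\left(1+\frac1\eta\right)\left[\ln\frac{r(X)}{\eta}+X\right].
\]
For the first factor we used that $r|\Phi'|^2/(r'+\eta)$ is at most twice the almost-everywhere derivative of the monotone function $\ln(r'+\eta)$. It follows that $|\Phi|\leq\sqrt2\ln(1+1/r)+C$ on $(0,X]$. Since $r\leq X+B$ there, (a) follows.

(b) The $r_j$ are 1-Lipschitz, so a subsequence converges. The limit is convex and nondecreasing, with $x+\lim b_j\leq r\leq x+B$. Since $\int r_j|\Phi_j'|^2\leq2$, part (a) shows that $\Phi_j$ is bounded in $H^1$ on compact subsets of $\{r>0\}$. A further subsequence converges there weakly and uniformly. The first condition in \eqref{trial} survives by weak lower semicontinuity, and the second by the bound $|\Phi_j|^2\leq4B/x$. On $[0,X]$ the functions $r_j^2V(\Phi_j)$ are uniformly bounded, and they tend to zero where $r=0$; so their integrals converge. On $[X,\infty)$ they are nonnegative, and Fatou's lemma applies.
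\end{proof}

\subsection{Variations}

For a given pair write $r''=rq$ and $q=\frac12|\Phi'|^2+\mu$, where $\mu\geq0$ is a measure. A \emph{variation} $(\psi,\nu)$ consists of
\begin{itemize}
\item a smooth $\mathbb R^n$-valued function $\psi$ that is constant near $x=0$ and zero for large $x$;
\item a signed measure $\nu$ with compact support in $(0,\infty)$ such that $\mu+\varepsilon\nu\geq0$ for small $\varepsilon>0$.
\end{itemize}
The variations form a convex cone. Put $\Phi_\varepsilon=\Phi+\varepsilon\psi$, $q_\varepsilon=\frac12|\Phi_\varepsilon'|^2+\mu+\varepsilon\nu$, and $r_\varepsilon=rz_\varepsilon$, where
\begin{equation}
\label{zeq}
(r^2z_\varepsilon')'=r^2(q_\varepsilon-q)z_\varepsilon .
\end{equation}
Then $r_\varepsilon''=q_\varepsilon r_\varepsilon$. We impose $z_\varepsilon(\infty)=1$ and one more condition:
\begin{itemize}
\item for balls, $z_\varepsilon'=0$ near $x=0$;
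\item for wormholes, $z_\varepsilon'(0)=\varepsilon\theta z_\varepsilon(0)$, where $\theta\in\mathbb R$ is an additional parameter;
\item for strings, $z_\varepsilon'=0$ for large $x$.
\end{itemize}

Let a dot denote the right derivative at $\varepsilon=0$. The measure $q_\varepsilon-q$ is supported in a fixed compact interval and equals $\varepsilon\dot q+O(\varepsilon^2)$ in total variation, with $\dot q=\Phi'\cdot\psi'+\nu$. Outside this interval $r^2z_\varepsilon'$ is constant. In each of the three cases, $\int dx/r^2$ converges at any end where that constant can be nonzero. Solving the Volterra equation equivalent to \eqref{zeq} therefore gives
\[
z_\varepsilon=1+\varepsilon\zeta+O(\varepsilon^2)\quad\text{uniformly in }x,\qquad (r^2\zeta')'=r^2\dot q .
\]
So $(r_\varepsilon,\Phi_\varepsilon)$ is a trial pair for small $\varepsilon\geq0$. In the spherical case $r\int_x^\infty r^{-2}\to1$, whence $\dot b=-r^2\zeta'|_\infty$. By (H2), Lemma~\ref{compact}(a), and \eqref{cylb}, we may differentiate $P$ under the integral:
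\[
\dot P=\int r^2(2V\zeta+\nabla V\cdot\psi).
\]

Now let $\lambda\geq0$, and let $A\in C^1(0,\infty)$ solve
\begin{equation}
\label{adj}
(r^2A')'=2\lambda r^2V,\qquad\text{with } A(\infty)=\lambda\ \text{ in the spherical case}.
\end{equation}
Two integrations by parts yield
\begin{equation}
\label{first}
\lambda(\dot P-\dot b)=\mathcal L-\left[r^2(A'\zeta-A\zeta')\right]_{x=0},\qquad
\mathcal L=\int Ar^2(\Phi'\cdot\psi'+\nu)+\lambda\int r^2\nabla V\cdot\psi .
\end{equation}
In the cylindrical case $\dot b$ is omitted.

\begin{lemma}
\label{mult}
Suppose that, for some fixed $p\in\mathbb R^n$, every variation satisfies $\mathcal L+p\cdot\psi(0)\geq0$. Then $A\geq0$ and
\begin{equation}
\label{flux}
Ar^2\Phi'=p+\lambda\int_0^xr^2\nabla V .
\end{equation}
Suppose also that $\lambda=1$ and, in the cylindrical case, that $A(0)=0$ and $A\not\equiv0$. Then $A>0$ on $(0,\infty)$, and $(A,r,\Phi)$ is a smooth solution of Eqs.~\eqref{eqPhi}--\eqref{eqh} there.
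\end{lemma}

\begin{proof}
Taking $\psi=0$ and a point mass for $\nu$ gives $A\geq0$. Taking for $\nu$ the restriction of $-\mu$ to a compact interval then gives $A\mu=0$. Taking $\nu=0$ and both signs of $\psi$ gives \eqref{flux}, because $\psi'$ is an arbitrary test function.

Let $\lambda=1$ and let $I$ be a component of $\{A>0\}$. On $I$ we have $\mu=0$, so Eqs.~\eqref{eqPhi}--\eqref{eqA} hold, the solution is smooth, and $h$ is constant. If $I$ is unbounded, Eq.~\eqref{id1} gives $h=\lim Arr'/x$. This limit is $1$ in the spherical case. It is $0$ in the cylindrical case, where $A=O(x)$ and $r'\to0$. Thus $h=k\geq0$ on an unbounded component.

Suppose that $I$ has an endpoint $x_*\in(0,\infty)$. Since $A\geq0$ is $C^1$, we have $A(x_*)=A'(x_*)=0$, and Eq.~\eqref{id2} gives
\[
r^4(A/r^2)'=-2h(x-x_*)\quad\text{on }I .
\]
Positivity of $A$ forces $h<0$, and $A/r^2$ then increases strictly with the distance from $x_*$. If $x_*$ is the left endpoint, $I$ must be unbounded, which contradicts $h<0$. If $x_*$ is the right endpoint, $I$ must extend to $x=0$, with $A/r^2$ bounded away from zero near $x=0$. In the cylindrical case this contradicts $A(0)=0$. So in that case $I=(0,\infty)$. In the spherical case $A\to1$, so an unbounded component exists, and its left endpoint must be $0$.
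\end{proof}

\section{Domain walls}
\label{DW}

For plane symmetric configurations we keep $\kappa$ explicit and use the metric
\[
ds^2=a^2(x)(dt^2-dy^2-dz^2)-dx^2 .
\]
As in Refs.~\cite{DF,DFS,DFMU}, the additive constant in the potential is adjusted together with the solution. We therefore replace $V$ by $V+\Lambda$ in \eqref{lagr}. With $H=a'/a$, the equations are
\begin{equation}
\label{wall}
\Phi''+3H\Phi'=\nabla V,\qquad H'=\frac\kappa2|\Phi'|^2,\qquad 3H^2=\kappa\left(V+\Lambda-\frac12|\Phi'|^2\right).
\end{equation}
A \emph{wall} is a solution on $\mathbb R$, for some $\Lambda$, in which $a$ and $\Phi$ are even, $\Phi$ is not constant, and $\Phi(\pm\infty)=0$. For existence we assume:
\begin{itemize}
\item[(H3)] $\liminf_{|\Phi|\to\infty}V>0$, $\Delta\equiv-\min V>0$, and $V$ has no critical values in $(-\Delta,0)$.
\end{itemize}
Define two positive tensions,
\[
\sigma_0=\inf\int\sqrt{2V_+}\,|d\Phi|,\qquad\sigma_1=\inf\int\sqrt{2(V+\Delta)}\,|d\Phi| .
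\]
The first infimum is over paths from $0$ to the set $\{V<0\}$. The second is over paths from $0$ to an absolute minimum.

\begin{theorem}
\label{thw}
If $V\geq0$, there is no wall. If (H3) holds, there is a number $\kappa_*$ with
\begin{equation}
\label{kbounds}
\frac{4\Delta}{3\sigma_1^2}\leq\kappa_*\leq\frac{4\Delta}{3\sigma_0^2}
\end{equation}
such that a wall exists for every $\kappa<\kappa_*$ and for no $\kappa>\kappa_*$. Every wall has $0<\Lambda<\Delta$ and is asymptotically anti-de Sitter, with $3H(\infty)^2=\kappa\Lambda$.
\end{theorem}

Condition (H2) is not needed here. Bounds of the form \eqref{kbounds} are familiar from the gravitational quenching of vacuum decay for ordinary fields~\cite{CDL,Espinosa}.

\begin{proof}
\emph{Step 1: properties of a wall.} At the center $H=0$ and $\Phi'=0$, so $\Lambda=-V(\Phi(0))$. A nonconstant solution never passes through an equilibrium of the first two equations in \eqref{wall}. Hence $\nabla V(\Phi(0))\neq0$ and $H$ is strictly increasing. By the third equation $H$ is bounded and $|\Phi'|^2$ has a limit. The limit is zero because $|\Phi'|^2$ is integrable. Thus $\kappa\Lambda=3H(\infty)^2>0$. This excludes $V\geq0$ and, under (H3), gives $\Lambda<\Delta$. We assume (H3) from now on.

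The quantity
\[
u=\tfrac12|\Phi'|^2-V=\Lambda-3H^2/\kappa
\]
decreases from $\Lambda$ to $0$ on $[0,\infty)$, with $u'=-3H|\Phi'|^2$. Where $\Phi'\neq0$, the curve $\Phi(u)$ therefore satisfies
\begin{equation}
\label{causal}
6\kappa(\Lambda-u)(V+u)\,|d\Phi/du|^2\leq1
\end{equation}
with equality.

\emph{Step 2: definition of $\kappa_*$.} Call $\Lambda\in(0,\Delta)$ \emph{admissible} if there are $u_1\in(0,\Lambda)$ and a continuous curve $\Phi:[0,u_1]\to\mathbb R^n$ with the following properties: it is locally Lipschitz for $u>0$, it obeys \eqref{causal} almost everywhere, $\Phi(0)=0$, and $V(\Phi(u_1))+u_1\leq0$. We stop such curves at the first positive zero of $V+u$. Admissibility persists when $\kappa$ is lowered. Let $\kappa_*$ be the supremum of those $\kappa$ for which some $\Lambda$ is admissible.

Along an admissible curve, \eqref{causal} implies
\begin{equation}
\label{length}
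\int_0^u\sqrt{2V_+}\,|d\Phi|\leq\frac{2}{\sqrt{3\kappa}}\left(\sqrt\Lambda-\sqrt{\Lambda-u}\right).
\end{equation}
Hence $\frac34\kappa\sigma_0^2\leq\Lambda<\Delta$, which proves the upper bound in \eqref{kbounds}.

If $\kappa<4\Delta/(3\sigma_1^2)$, choose $\Lambda<\Delta$ and a smooth path from $0$ to an absolute minimum with $\int\sqrt{2(V+\Delta)}\,|d\Phi|<2\sqrt{\Lambda/(3\kappa)}$. Stop the path where $V$ first equals $-\Lambda$, and parametrize it by $du=\sqrt{6\kappa(\Lambda-u)(V+\Delta)}\,|d\Phi|$. Then $u$ stays below $\Lambda$, \eqref{causal} holds, and $V+u<0$ at the end. So $\Lambda$ is admissible, which proves the lower bound.

\emph{Step 3: no walls for $\kappa>\kappa_*$.} Given a wall, let $\bar u\leq\Lambda$ be the smallest positive value of $u$ at which $V+u=\frac12|\Phi'|^2$ vanishes. For $0<s<1$, the curve $u\mapsto\Phi(u/s)$ satisfies \eqref{causal} with $(s\kappa,s\Lambda)$ in place of $(\kappa,\Lambda)$. Along it $V+u\to-(1-s)\bar u<0$ as $u\to s\bar u$. Thus $s\Lambda$ is admissible for $s\kappa$. Letting $s\to1$ gives $\kappa\leq\kappa_*$.

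\emph{Step 4: a limit curve for $\kappa<\kappa_*$.} Let $\Lambda_*\in(0,\Delta)$ be the infimum of the admissible values. A curve that is admissible for $\Lambda$ is admissible for every number in $(u_1,\Lambda)$. Hence every admissible curve has $u_1\geq\Lambda_*$.

Take admissible $\Lambda_j\to\Lambda_*$ and corresponding curves $\Phi_j$. By \eqref{length} and (H3), the curves stay in a bounded set. By \eqref{length} and (H1), they tend to $0$ as $u\to0$, uniformly in $j$.

We claim that $V(\Phi_j)+u$ is bounded away from zero on compact subintervals of $(0,\Lambda_*)$ for large $j$. Otherwise some points of the curves converge to a point $(\hat u,\hat\Phi)$ with $V(\hat\Phi)=-\hat u$ and $0<\hat u<\Lambda_*$. By (H3) there is a vector $v$ with $v\cdot\nabla V(\hat\Phi)=-3$. Continue the curves from those points with constant velocity $d\Phi/du=v$. For large $j$ the small quantity $V+u$ then decreases at least at unit rate, so \eqref{causal} holds until it vanishes. This produces admissible curves with $u_1\to\hat u<\Lambda_*$, a contradiction.

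The curves are thus uniformly Lipschitz on compact subintervals. A subsequence converges to a curve $\Phi$ on $[0,\Lambda_*)$ that obeys \eqref{causal} with $\Lambda=\Lambda_*$, starts at $0$, and has $V+u>0$ for $u>0$. Along $\Phi_j$, \eqref{causal} gives
\[
\left|\frac{d}{du}(V+u)^{3/2}\right|\leq C(\Lambda_j-u)^{-1/2},
\]
and $V+u$ vanishes at the endpoint. Hence along the limit curve $V+u\to0$ as $u\to\Lambda_*$.

\emph{Step 5: the limit is a null geodesic.} On the region $0<u<\Lambda_*$, $V+u>0$, consider the Lorentzian metric
\begin{equation}
\label{aux}
du^2-6\kappa(\Lambda_*-u)(V+u)\,|d\Phi|^2 .
\end{equation}
The limit curve is causal for this metric. Suppose that two of its points, with parameters $u_a<u_b$, could be joined by a timelike curve. Chronological futures are open, so for small $\eta>0$ the first point could also be joined in this way to $(u_b-\eta,\Phi(u_b))$. Follow the limit curve up to $u_a$, then this timelike curve, and then $u\mapsto\Phi(u+\eta)$. The resulting curve obeys \eqref{causal} with $\Lambda=\Lambda_*-\eta$, and along it $V+u\to-\eta$ as $u\to\Lambda_*-\eta$. So $\Lambda_*-\eta$ would be admissible, which is impossible.

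A causal curve whose endpoints cannot be joined by a timelike curve is a null geodesic up to parametrization~\cite{Wald}. This applies to every segment of the limit curve.

\emph{Step 6: the geodesic is a wall.} In terms of $H=\sqrt{\kappa(\Lambda_*-u)/3}$, the metric \eqref{aux} is conformal to $dH^2-F|d\Phi|^2$, where $F=\frac12\kappa^2(V+\Lambda_*-3H^2/\kappa)$. Its null geodesics are generated by the Hamiltonian $\frac12(|p|^2-Fp_H^2)=0$:
\[
\frac{d\Phi}{ds}=p,\qquad\frac{dp}{ds}=\frac12p_H^2\nabla F,\qquad\frac{dH}{ds}=-Fp_H,\qquad\frac{dp_H}{ds}=\frac12p_H^2\,\partial_HF .
\]
With $dx=-\frac12\kappa p_H\,ds$ these become
\[
|\Phi'|^2=\frac{4F}{\kappa^2},\qquad H'=\frac{2F}{\kappa},\qquad\Phi''=\frac{2}{\kappa^2}\nabla F+\frac{\partial_HF}{\kappa}\,\Phi' ,
\]
which are Eqs.~\eqref{wall}. We obtain a bounded solution on an interval $(x_-,x_+)$.

As $x\to x_+$, the triple $(\Phi,\Phi',H)$ tends to the equilibrium $(0,0,\sqrt{\kappa\Lambda_*/3})$, so $x_+=\infty$. As $x\to x_-$, we have $H\to0$, $\Phi'\to0$, and $V\to-\Lambda_*$. If $x_-=-\infty$, the limit set of the trajectory is invariant and hence consists of critical points with $V=-\Lambda_*$. This contradicts (H3). So $x_-$ is finite, and reflection about $x_-$ gives a wall.
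\end{proof}

\section{Phantom balls}
\label{PB}

We now use the metric \eqref{msph} on $x\geq0$. A \emph{ball} is a solution of Eqs.~\eqref{eqPhi}--\eqref{eqh} and \eqref{asym} with $k=1$, $A>0$, nonconstant $\Phi$, and a regular center. The last condition means that $r$ extends to a smooth odd function, positive for $x>0$, that $A$ and $\Phi$ extend to smooth even functions, and that $Ar'^2=1$ at $x=0$. The metric is then smooth in Cartesian coordinates.

\begin{theorem}
\label{thb}
A ball exists if and only if $V$ takes a negative value. All balls have $M<0$, and among them there is one with the smallest $|M|$.
\end{theorem}

\begin{proof}
For a ball, \eqref{moment} gives $b<0$ and \eqref{mass} gives $b=3P$. Hence $M=P<0$, and $V$ is negative somewhere. Conversely, assume that $V(\Phi_*)<0$.

\emph{Step 1: minimization.} Let $\mathcal B$ be the set of spherical pairs with $r(0)=0$ and $P<0$. To see that it is nonempty, take $\Phi=\Phi_*$ and $r=x$ on $(0,D]$. Let $\Phi$ go linearly to zero on $[D,D+1]$ and stay zero afterwards, and continue $r$ by Eq.~\eqref{eqr}. Then $P=\frac13V(\Phi_*)D^3+O(D^2)<0$ for large $D$. Dividing $r$ by its final slope gives an element of $\mathcal B$.

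By \eqref{moment}, $b<0$ on $\mathcal B$. The dilation
\begin{equation}
\label{dil}
(r,\Phi)\mapsto\big(s\,r(x/s),\,\Phi(x/s)\big)
\end{equation}
multiplies $b$ by $s$ and $P$ by $s^3$, so it preserves $J=P/|b|^3$. Take a minimizing sequence for $J$ with $b_j=-1$. By Lemma~\ref{compact}(a), $\inf J$ is finite. Pass to the limit by Lemma~\ref{compact}(b), and shift $x$ so that $\{r>0\}=(0,\infty)$. The shift can only increase $b$. The resulting pair has $r(0)=0$, $P\leq\inf J<0$, and $-1\leq b<0$, so it minimizes $J$. We dilate it so that $b=3P$.

\emph{Step 2: the field equations.} With this normalization $\dot J=|b|^{-3}(\dot P-\dot b)$, so $\dot P-\dot b\geq0$ for every variation. Define $A$ by $r^2A'=2\int_0^xr^2V$ and $A(\infty)=1$. The boundary term in \eqref{first} vanishes, so $\mathcal L\geq0$. Lemma~\ref{mult}, with $\lambda=1$ and $p=0$, gives a smooth solution on $(0,\infty)$ with $A>0$.

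\emph{Step 3: the center.} By \eqref{mass}, $b=3P$, and Lemma~\ref{compact}(a), we have $Arr'=x\,[1+o(1)]$ as $x\to0$. By \eqref{flux} and the monotonicity of $r$, we have $Ar^2|\Phi'|\leq Cxr^\omega$. For small $x$ it follows that
\[
|\Phi'|\leq Cr^{\omega-1}r',\qquad 0\leq(\ln r')'=\frac{r|\Phi'|^2}{2r'}\leq Cr^{2\omega-1}r' .
\]
Both right-hand sides are integrable at $x=0$. Thus $\Phi$ has a limit there, $r'(0)>0$, and $A\to1/r'(0)^2$.

Put $r=x\rho$ and extend $\rho$, $A$, and $\Phi$ as continuous even functions. They satisfy
\[
\Phi'=\frac{x}{A\rho^2}\int_0^1s^2(\rho^2\nabla V)(sx)\,ds,\qquad
A'=\frac{2x}{\rho^2}\int_0^1s^2(\rho^2V)(sx)\,ds,\qquad
\rho=\int_0^1r'(sx)\,ds ,
\]
together with $r''=\frac12x\rho|\Phi'|^2$. If $\rho$, $A$, and $\Phi$ are of class $C^m$, these relations show that they are of class $C^{m+1}$. Hence they are smooth, and the minimizer is a ball.

Finally, every ball belongs to $\mathcal B$ and has $J=-1/(27M^2)$. The minimizer therefore has the smallest $|M|$.
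\end{proof}

Negative masses of phantom balls were observed numerically in Ref.~\cite{DFS}. Note that Theorem~\ref{thb} has no counterpart of the critical power that limits the flat-space theory. For example, $V=\frac12\phi^2-\phi^8$ admits no localized static solution in flat three-dimensional space, by Pohozaev's identity~\cite{BL}. It nevertheless admits a phantom ball for every $G>0$.

\section{Wormhole solutions}
\label{WH}

Here the metric \eqref{msph} is considered for all real $x$. A \emph{symmetric wormhole} is a smooth solution of Eqs.~\eqref{eqPhi}--\eqref{eqh} and \eqref{asym} with $k=1$ in which $A>0$, $r>0$, and $\Phi$ are even functions. These are the throat conditions of Refs.~\cite{DF,DFS,DFMU}. Such a spacetime has two asymptotically flat ends and no horizon. At $x=0$, Eq.~\eqref{eqh} reads
\begin{equation}
\label{throat}
1+r(0)^2V(\Phi(0))=0 .
\end{equation}

\begin{theorem}
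\label{thwh}
A symmetric wormhole exists if and only if $V$ takes a negative value. All symmetric wormholes have $M<r(0)/3$, and among them there is one with the largest mass.
\end{theorem}

\begin{proof}
Necessity follows from \eqref{throat}. Equations \eqref{mass} and \eqref{moment} give $3M=b<r(0)$. Assume now that $V$ is negative somewhere.

\emph{Step 1: the functional.} Let $\mathcal W$ be the set of spherical pairs with
\[
r(0)>0,\qquad g\equiv1+r(0)^2V(\Phi(0))\leq0 .
\]
For these pairs $\int|\Phi'|^2\leq2/r(0)$, so $\Phi(0)$ is defined. The set is nonempty: take the part $x\geq D$ of the pair constructed in Sec.~\ref{PB}, shift it to $(0,\infty)$, and apply \eqref{dil} with large $s$. We minimize over $\mathcal W$ the functional
\[
E=\int_0^\infty\left[(1+r^2V)_+-1\right]dx-b .
\]

Let $x_c\geq0$ be the last point at which $1+r^2V\leq0$. By \emph{cutting} a pair we mean discarding $(0,x_c)$ and shifting $x_c$ to the origin. This keeps the pair in $\mathcal W$, replaces $b$ by $b+x_c$, and changes $E$ by $-\int_0^{x_c}(1+r^2V)_+\leq0$. A cut pair has $g=0$, $1+r^2V>0$ for $x>0$, and $E=P-b$.

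\emph{Step 2: bounds.} Since $V(\Phi(0))<0$, there is a last point $x_1$ with $|\Phi|=\delta$. Put $r_1=r(x_1)\geq r(0)$. We have $\int_{x_1}^\infty|\Phi'|^2\leq2/r_1$, so the passage through the shell $\delta/2\leq|\Phi|\leq\delta$ takes an $x$-interval of length at least $\delta^2r_1/8$. On this shell $V$ has a positive minimum. Using $x_1+b\leq r_1$ we get
\begin{equation}
\label{coerc}
E\geq\int_{x_1}^\infty r^2V-(x_1+b)\geq c\,r_1^3-r_1 ,
\end{equation}
with $c>0$ depending only on $V$. So $E$ is bounded below, and $b\leq r(0)\leq r_1$ are bounded above along a minimizing sequence.

To bound $b$ from below, apply \eqref{dil} with $s\geq1$, which preserves $\mathcal W$. The functional becomes
\[
E(s)=s\left\{\int_0^\infty\left[(1+s^2r^2V)_+-1\right]dx-b\right\}.
\]
This is continuous in $s$ and tends to infinity by \eqref{coerc}. Replace the pair by a dilate that minimizes $E(s)$ over $s\geq1$. For the new pair the right derivative at $s=1$ is nonnegative:
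\[
0\leq E+2\int_{\{1+r^2V>0\}}r^2V=3E+2(b+N),
\]
where $N\leq x_c$ is the measure of the set $\{1+r^2V\leq0\}$. Cutting now gives a pair whose $b$ is at least $-3E/2$. Neither operation increases $E$. Hence there is a minimizing sequence with $r_j(0)+|b_j|$ bounded.

By Lemma~\ref{compact}(a), $1\leq r_j(0)^2|V(\Phi_j(0))|\leq Cr_j(0)^\omega$, so $r_j(0)$ stays away from zero. Also $P_j\leq E_j+b_j$. Lemma~\ref{compact}(b) thus provides a limit, with convergence up to $x=0$, and the limit lies in $\mathcal W$. The integral in $E$ converges on $[0,X]$ and obeys Fatou's lemma on $[X,\infty)$. So the limit minimizes $E$, and we may assume that it is cut.

\emph{Step 3: multipliers.} Since $1+r^2V>0$ for $x>0$, dominated convergence gives $\dot E=\dot P-\dot b$. Since $g=0$,
\[
\dot g=-2\zeta(0)+r(0)^2\nabla V(\Phi(0))\cdot\psi(0).
\]
We also have $\zeta'(0)=\theta$. The varied function $r_\varepsilon$ is nondecreasing for small $\varepsilon$ if $r'(0)>0$ or $\theta>0$. By minimality, no such variation has both $\dot E<0$ and $\dot g<0$.

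If $r'(0)=0$, the convex cone of triples $(\dot E,\dot g,-r(0)^2\theta)$ therefore misses the open negative octant. If $r'(0)>0$, the same holds in the plane after the last coordinate is dropped. By the separation theorem there are $\lambda,\alpha,\beta\geq0$, not all zero, with $\beta r'(0)=0$ and
\[
\lambda\dot E+\alpha\dot g-\beta r(0)^2\theta\geq0
\]
for all $(\psi,\nu,\theta)$. Let $A$ be the solution of \eqref{adj} with $r(0)^2A'(0)=-2\alpha$. By \eqref{first} the last inequality becomes
\[
\mathcal L+p\cdot\psi(0)+\left[A(0)-\beta\right]r(0)^2\theta\geq0,\qquad p=\alpha\,r(0)^2\nabla V(\Phi(0)).
\]
As $\theta$ is arbitrary, $A(0)=\beta$, and Lemma~\ref{mult} applies.

Suppose that $\lambda=0$. Then $A=2\alpha\int_x^\infty r^{-2}$, and $\alpha>0$, since otherwise $\beta=0$ as well. Equation \eqref{flux} gives $\Phi'=p/(Ar^2)$, where $Ar^2\sim2\alpha x$. Since $\Phi$ has a limit at infinity, $p=0$ and $\Phi\equiv0$. This contradicts $g=0$. We may therefore take $\lambda=1$, and we obtain a smooth solution on $(0,\infty)$ with $A>0$.

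\emph{Step 4: the throat.} Because $A(0)r'(0)=0$, Eq.~\eqref{id2} gives
\[
r^4(A/r^2)'=-2\alpha-2x<0 .
\]
Hence $A(0)>0$, and so $r'(0)=0$. The equations are then regular at $x=0$. There Eq.~\eqref{eqh} reduces to $\frac12Ar^2|\Phi'|^2=g=0$. Thus $\Phi'(0)=0$, and $p=0$ by \eqref{flux}.

If $\nabla V(\Phi(0))$ vanished, uniqueness for Eq.~\eqref{eqPhi} would make $\Phi$ constant, which it is not. Therefore $\alpha=0$, that is, $A'(0)=0$. All three first derivatives vanish at $x=0$, so the even extension is a smooth solution. It is a symmetric wormhole.

Finally, the half $x>0$ of any symmetric wormhole lies in $\mathcal W$. By \eqref{mass}, after cutting it has
\[
E=-2M-(Arr')(x_c)\leq-2M .
\]
For the minimizer $x_c=0$ and $E=-2M$. The minimizer therefore has the largest mass.
\end{proof}

\section{Cosmic strings}
\label{CS}

For cylindrical symmetry we use the metric \eqref{mcyl} on $x\geq0$, with $\varphi$ of period $2\pi$. As in Refs.~\cite{DFS,DFMU}, it is invariant under boosts along the axis. A \emph{string} is a solution of Eqs.~\eqref{eqPhi}--\eqref{eqh} and \eqref{asym} with $k=0$ and nonconstant $\Phi$ that is smooth up to $x=0$ and satisfies $r>0$, $A(0)=0<A'(0)$, and $A>0$ for $x>0$. The substitution $x=A'(0)\varrho^2/4$ shows that $x=0$ is a smooth axis.

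\begin{theorem}
\label{ths}
A string exists if and only if $V$ takes a negative value. Every string is asymptotically conical, with total angle $2\pi r(0)^2>2\pi$. Among the strings there is one with the smallest angle.
\end{theorem}

\begin{proof}
For a string, Eq.~\eqref{id1} gives $Arr'=\int_0^xr^2V$. The left side tends to zero, since $A=O(x)$ and $xr'\to0$. Hence $P=0$. By (H1), $V(\Phi)$ is positive somewhere on the solution, so it is also negative somewhere. Equation~\eqref{eqA} now gives $A'(\infty)=r(0)^2A'(0)$. The derivative of the circumference with respect to proper distance is $2\pi A'/A'(0)$, and it tends to $2\pi r(0)^2$. By \eqref{moment}, $r(0)>1$. Conversely, assume that $V(\Phi_*)<0$.

\emph{Step 1: minimization.} Let $\mathcal S$ be the set of cylindrical pairs with $\Phi\not\equiv0$ and $P\leq0$. To see that it is nonempty, take the profile $\Phi$ of Sec.~\ref{PB}, put $r=1$ for $x\geq D+1$, and solve Eq.~\eqref{eqr} backwards. The contribution of $[D,D+1]$ to $P$ does not depend on $D$. That of $(0,D)$ is at most $DV(\Phi_*)$. So $P<0$ for large $D$.

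We minimize $r(0)$ over $\mathcal S$. Every pair in $\mathcal S$ has $|\Phi|>\delta$ somewhere, for otherwise $P>0$. The rescaling $(r(x),\Phi(x))\mapsto(r(sx),\Phi(sx))$ preserves $\mathcal S$ and $r(0)$. We may thus take a minimizing sequence with $|\Phi_j(1)|=\delta$ and $|\Phi_j|\leq\delta$ for $x\geq1$.

The $r_j$ are convex and bounded, and $\int x|\Phi_j'|^2$ is bounded by \eqref{moment}. A subsequence therefore converges locally uniformly on $(0,\infty)$, with $\Phi_j$ converging weakly in $H^1_{\rm loc}$. The limit satisfies the inequality in \eqref{trial} and has $|\Phi(1)|=\delta$. Also $1\leq r\leq\lim r_j(0)$.

Dominated convergence on $(0,1)$, justified by \eqref{cylb}, and Fatou's lemma on $(1,\infty)$ give $P\leq0$. In particular $\int_1^\infty V<\infty$. On $[1,\infty)$ the map $\Phi$ is uniformly continuous and $|\Phi|\leq\delta$, so (H1) implies $\Phi\to0$. Dividing $r$ by $r(\infty)\geq1$ gives a minimizer in $\mathcal S$.

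\emph{Step 2: multipliers.} No variation has $\zeta(0)<0$ together with either $P<0$ or $\dot P<0$. By separation there are $\lambda,\beta\geq0$, not both zero, with $\lambda P=0$ and $\lambda\dot P+\beta\zeta(0)\geq0$ for all variations. Let $A$ solve \eqref{adj} with $A(0)=0$ and $r^2A'|_{x=0}=\beta$. Then \eqref{first} gives
\[
\mathcal L=\lambda\dot P+\beta\zeta(0)\geq0 ,
\]
so Lemma~\ref{mult} applies with $p=0$.

If $\lambda=0$, then $A=\beta\int_0^xr^{-2}>0$, and \eqref{flux} gives $\Phi\equiv0$, which is excluded. So we may take $\lambda=1$, and then $P=0$. Since $V(\Phi)\not\equiv0$, we have $A\not\equiv0$. Lemma~\ref{mult} gives a smooth solution on $(0,\infty)$ with $A>0$ and $h=0$.

\emph{Step 3: the axis.} By Eq.~\eqref{id2}, $r^2A'-2Arr'$ is constant. Its limit at infinity is $\beta+2P=\beta$. Hence $A/r^2=\beta\int_0^xr^{-4}$, and positivity of $A$ gives $\beta>0$. Thus $A/x$ is continuous and positive on $[0,\infty)$. We have
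\[
\Phi'=\frac{x}{Ar^2}\int_0^1(r^2\nabla V)(sx)\,ds,\qquad\frac Ax=\beta r^2\int_0^1r(sx)^{-4}\,ds .
\]
The first relation and \eqref{cylb} give $|\Phi'|\leq Cx^{-1/2}$, so $\Phi$ is continuous at $x=0$. If $\Phi$ and $r$ are of class $C^m$ up to $x=0$, these relations and Eq.~\eqref{eqr} show that they are of class $C^{m+1}$. So the solution is smooth up to the axis and is a string. Every string belongs to $\mathcal S$, so this one has the smallest angle.
\end{proof}

\section{Two-field potentials}
\label{TF}

We now apply the theorems to the potentials of Ref.~\cite{DFMU}, with positive $\lambda_{1,2}$ and $m_{1,2}$. The 4th-order potential is
\begin{equation}
\label{pot4}
V=\frac{\lambda_1}{4}(\phi^2-m_1^2)^2+\frac{\lambda_2}{4}(\chi^2-m_2^2)^2+\phi^2\chi^2-\frac{\lambda_2}{4}m_2^4 .
\end{equation}
It vanishes at $(m_1,0)$, which is a nondegenerate minimum when $\lambda_2m_2^2<2m_1^2$. Assume this inequality. The critical values on the axes are $0$, $\lambda_1m_1^4/4$, and $(\lambda_1m_1^4-\lambda_2m_2^4)/4$. Since $V$ is quadratic in $(\phi^2,\chi^2)$, its value at any critical point off the axes is $\frac14(2m_1^2-\lambda_2m_2^2)\chi^2>0$. Also $V\to+\infty$ at infinity. So $V$ takes negative values exactly when $\lambda_1m_1^4<\lambda_2m_2^4$, and (H3) then holds.

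Consequently, balls, symmetric wormholes, and strings that approach this minimum exist precisely in the region
\begin{equation}
\label{window}
\left(\frac{\lambda_1}{\lambda_2}\right)^{1/4}<\frac{m_2}{m_1}<\left(\frac{2}{\lambda_2}\right)^{1/2},
\end{equation}
for every $G$. These inequalities were noted in Ref.~\cite{DF} as conditions on the minima of the potential. The theorems show that they are sufficient for existence.

Neither field is constant on these solutions. Indeed, $V<0$ requires $\chi\neq0$, while $\chi\to0$ at infinity, and $\phi\equiv m_1$ would force $\chi\equiv0$ by the equation for $\phi$.

Rescaling $m_1$ and $m_2$ by a common factor $s$ divides $\kappa_*$ by $s^2$. In the region \eqref{window}, walls therefore exist for $\kappa m_1^2<c_*$ and do not exist for $\kappa m_1^2>c_*$, where $c_*\in(0,\infty)$ depends only on $\lambda_1$, $\lambda_2$, and $m_2/m_1$.

For the couplings $\lambda_1=0.15$ and $\lambda_2=1.1$ of Ref.~\cite{DFMU}, the region \eqref{window} contains all ratios $0.61\leq m_2/m_1\leq1.34$. In particular, 4th-order phantom strings exist for these couplings. The search in Ref.~\cite{DFMU}, which found none, was restricted to the central values $(\phi,\chi)=(1,0.7)$. Theorem~\ref{ths} does not say whether those particular values occur.

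The potentials called 6th- and 8th-order in Ref.~\cite{DFMU} are given there as
\[
V=f(\phi^2)+\frac{\lambda_2}{2}\chi^4(\chi^2-m_2^2)^2+\frac12\phi^2\chi^2-V_0 ,
\]
with $f=\frac12\lambda_1\phi^2(\phi^2-m_1^2)^2$ and $f=\frac14\lambda_1\phi^4(\phi^2-m_1^2)^2$, respectively. The points $(\pm m_1,0)$, $(0,\pm m_2)$, and $(0,0)$ are all isolated absolute minima. By Theorems~\ref{thw}--\ref{ths}, no solution of any of the four types defined above approaches one of them. The phantom solutions reported numerically for these potentials thus cannot be of these types with such limits.

These potentials can, however, have a false vacuum off the axes. Multiply $m_{1,2}$, $\phi$, and $\chi$ by a large factor $s$. The two self-interaction terms grow at least as $s^6$, whereas the mixed term grows as $s^4$. By the implicit function theorem, the nondegenerate minimum of the self-interaction terms at $(m_1,m_2)$ persists for large $s$. It is not an absolute minimum, because $\phi\chi\neq0$ there. With $V_0$ chosen so that $V$ vanishes at this point, balls, wormholes, and strings all exist. Table~\ref{tab} collects these conclusions.

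\begin{table}[h]
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
Potential & Asymptotic vacuum & Walls & Balls, wormholes, strings\\
\hline
4th-order, region \eqref{window} & $(m_1,0)$ & yes if $\kappa m_1^2<c_*$, no if $\kappa m_1^2>c_*$ & yes\\
\hline
4th-order, $\lambda_1m_1^4\geq\lambda_2m_2^4$ & $(m_1,0)$ & no & no\\
\hline
6th- and 8th-order & any absolute minimum & no & no\\
\hline
6th- and 8th-order, large $s$ & near $(m_1,m_2)$ & not decided & yes\\
\hline
\end{tabular}
\end{center}
\caption{Existence of phantom solutions for the two-field potentials. In the first two rows $\lambda_2m_2^2<2m_1^2$ is assumed.}
\label{tab}
\end{table}

In conclusion, the existence of phantom balls, symmetric wormholes, and strings is governed by a single condition: the asymptotic vacuum must be false. Within the class (H1)--(H2), this criterion is independent of the symmetry, the number of fields, the order of the potential, and the gravitational constant. For walls the strength of gravity also matters. We have not treated ordinary scalar fields, the stability of the solutions, or walls at the threshold $\kappa=\kappa_*$.

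\end{document}
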